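\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Remark/Question}
\newcommand{\J}{\mathcal J^1(S^1)}
\newcommand{\R}{\mathbb R}

\title{A flyping theorem for legendrian links in the solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An acyclic orientation of a plane graph with one source and one sink determines an alternating front in the $1$-jet space of the circle. Traynor's rational links, their flypes and their connect sums come from certain series-parallel graphs. It is proved, for arbitrary graphs, that two such fronts are legendrian isotopic if and only if they differ by vertical flypes. This yields a normal form, a criterion for a link to be ordered, exact counts for connect sums, and exponentially large families of nonequivalent links that no swap or flype relates. The proof lists the bypasses along a convex checkerboard surface, which may be one-sided.
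\end{abstract}

\maketitle

\section{Introduction}

The $1$-jets of functions on the circle form the solid torus
\[
\J=\{(q,p,z): q\in S^1,\ p,z\in\R\},
\]
which carries the contact structure $\xi=\ker(dz-p\,dq)$. A link tangent to $\xi$ is \emph{legendrian}. It is determined by its \emph{front}, the projection to the $(q,z)$-cylinder. Two links are \emph{equivalent} if they are legendrian isotopic. Components may carry labels or orientations, and then all isotopies and moves must respect them. Following \cite{Tr}, a two-component link is \emph{minimal} if each component is equivalent to the zero section, and \emph{ordered} if it is not equivalent to its \emph{swap}, the same link with the labels exchanged.

Traynor \cite{Tr} studied the minimal links $(2h_n,v_{n-1},\dots,v_1,2h_1)$ obtained by closing up rational tangles. A \emph{flype} turns a subtangle through $180^\circ$ about a vertical or horizontal axis, and preserves the topological type. She proved that vertical flypes of her standard fronts preserve the legendrian type. Using generating function polynomials, she showed that swaps and horizontal flypes can change it. Her main count \cite[Theorem 1.24]{Tr} gives at least $2^{n-1}$ minimal versions of such a link, under an arithmetic condition on the entries when $n\ge3$.

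The polynomials see only the parity of the number of flypes at each entry. Ng and Traynor \cite{NT} recovered them from contact homology and separated some connect sums that differ by two flypes. They also found similar knots whose contact homology algebras are isomorphic. For rational tangles with fixed ends, Schneider \cite{Sc} proved that all vertical flypes are legendrian isotopies and that certain horizontal flypes are not. These are partial classifications, and they concern rational tangles and their sums. This paper gives a complete classification for a class of fronts that is not restricted to rational, or even algebraic, tangles.

The fronts are built by Ng's construction \cite{Ng}, transferred to the cylinder. A \emph{Mondrian diagram} in $S^1\times[0,1]$ is a connected figure made of the bottom circle $s$, the top circle $t$, finitely many disjoint horizontal \emph{segments}, and finitely many vertical \emph{walls}. Each wall joins two of the horizontal curves, and its interior meets nothing else. Replace each segment by a thin \emph{eye}, the two-cusp front of the unknot. At each wall, pull the two facing strands together and let them cross. The result is a \emph{Mondrian front} $F$.

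Color the eyes and the two unbounded regions black, and the other regions white. At every crossing the black regions lie above and below, so $F$ is alternating. Its \emph{graph} $G$ has the horizontal curves as vertices and the walls, directed upward, as edges. The front is \emph{bipolar} if every segment has a wall above it and a wall below it. All the links considered in \cite{Tr} have bipolar fronts, apart from the crossingless link $(0)$.

\begin{theorem}[See Theorem \ref{main} and Proposition \ref{normal}]\label{A}
Two bipolar fronts are equivalent if and only if they are related by vertical flypes and legendrian planar isotopy. Flyping crossings downward as far as possible gives a unique normal form, whose directed plane graph is a complete invariant.
\end{theorem}

There is no condition on the number of strands or components, on the lengths of the twists, or on Conway circles. Write $G+st$ for the abstract graph obtained by adding an edge from $s$ to $t$. Whenever $G+st$ is loopless and $2$-connected, $G$ has an acyclic orientation whose only source is $s$ and only sink is $t$ \cite{GZ}. So, by Lemma \ref{draw}, every such alternating diagram is realized by bipolar fronts.

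For Traynor's links the theorem replaces lower bounds by exact numbers. Let $L_1,\dots,L_k$ be rational links, each with $n\ge2$. Let $m$ be the sum of their last entries, let $T_j$ be the tangle of $L_j$ with its last entry replaced by $0$, and let $\pi_j$ be the product $\prod_{i=2}^{n-1}(2h_i+1)$ formed from the entries of $L_j$.

\begin{theorem}[See Theorem \ref{sums}]\label{B}
If the $T_j$ are pairwise different, then swaps and flypes of $L_1\#\cdots\#L_k$ produce exactly
\[
2\binom{m+k-1}{k-1}\pi_1\cdots\pi_k
\]
nonequivalent minimal links, and all of them are ordered.
\end{theorem}

For $k=1$ this number is at least $2\cdot3^{n-2}$, with no arithmetic condition. Outside the algebraic case there is a second source of nonequivalent links, namely the choice of orientation of $G$. Let $\beta$ denote Crapo's beta invariant.

\begin{theorem}[See Theorem \ref{beta} and Corollary \ref{fib}]
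Suppose $G+st$ is loopless and $3$-connected, and no nontrivial rotation of $G$ fixes $s$ and $t$. Then the alternating diagram of $G$ is carried by exactly $\beta(G+st)$ nonequivalent unlabelled bipolar fronts. There are diagrams, unchanged by any flype, for which all of these are minimal links and their number grows exponentially with the number of crossings.
\end{theorem}

\begin{question}
Traynor asked whether rational links have minimal versions other than their swaps and flypes. Corollary \ref{other} shows that they do whenever some $v_i\ge3$: there are minimal versions with no bipolar front at all. So Theorem \ref{A} does not classify every minimal version of a link type. That larger problem is not solved here. \emph{Which moves relate equivalent Mondrian fronts that are not bipolar?}
\end{question}

Section 2 treats vertical flypes. Sections 3 and 4 show that the dividing set of the white checkerboard surface can change only in a very limited way. The method is the state traversal of Colin and Honda \cite{Co,H2}. It was applied to legendrian knots in \cite{EH,ENV}, and dividing sets of spanning surfaces serve as invariants in \cite{DP}. Section 5 combines this with the topological flyping theorem of Menasco and Thistlethwaite \cite{MT}. Section 6 contains the applications.

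\section{Vertical Flypes and Normal Forms}

The graph $G$ is drawn on the sphere obtained by collapsing $s$ and $t$, and is considered up to orientation preserving homeomorphism. A directed plane graph is \emph{bipolar} if it is acyclic, with one source $s$ and one sink $t$. Every edge then lies on a \emph{route}, that is, a directed path from $s$ to $t$. By Euler's formula, the edges entering a vertex are consecutive, and each face is bounded by two directed paths from a bottom vertex to a top vertex. These are its left and right \emph{sides}.

\begin{lemma}\label{draw}
Every bipolar graph is the graph of a bipolar front, which is unique up to legendrian planar isotopy.
\end{lemma}

\begin{proof}
This is the visibility representation of \cite{TT}. A diagram is specified by heights for the vertices, increasing along edges, and by $q$-coordinates for the walls in the universal cover of the cylinder. The requirement is that, at each height, the left side of each face lies to the left of its right side. For fixed heights this is a convex condition on the $q$-coordinates.

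Choose a flow of value $1$ from $s$ to $t$ that is positive on every edge. Give the lifted faces coordinates that increase across each edge by its flow, and put each wall midway between its two faces. In this \emph{separated} position, every left wall of a face is to the left of every right wall. It is therefore admissible for all heights, which proves existence. Any diagram can be moved linearly to this position, and its heights can then be changed linearly.
\end{proof}

Consider a disc in the cylinder that contains a crossing and whose boundary meets a bipolar front in four points. The crossings inside form a subgraph $P$, called a \emph{piece}. The black regions met by the boundary are its \emph{poles}. Its other vertices are \emph{interior}; they are eyes, and all their edges belong to $P$. A route through an edge of $P$ enters at one pole and leaves at the other. By acyclicity the poles are distinct, and all these routes enter at the same, bottom, pole.

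A \emph{joint} of $P$ is an interior vertex lying on every directed path in $P$ between the poles. A \emph{block} is a piece with at least two edges and no joint. Every edge of a block lies on a cycle in the block, since otherwise one of its ends would be a joint.

The legendrian flypes of \cite{Tr} now take the following form. A \emph{vertical flype} applies to a piece consisting of a piece $B$ with one edge $e$ attached on top. It moves $e$ to the bottom and reflects $B$ from left to right. The inverse move is also a vertical flype. A \emph{horizontal flype} applies to a piece consisting of a piece $B$ and an edge $e$ beside it with the same poles. It moves $e$ to the other side and turns $B$ upside down. Both moves preserve bipolarity.

For rational tangles the next proposition is in \cite{Tr,Sc}.

\begin{proposition}\label{vertical}
Every vertical flype is realized by a legendrian isotopy.
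\end{proposition}

\begin{proof}
Use polar coordinates $(r,\theta)$ in the $(q,p)$-plane and put $w=z-qp/2$. The contact form becomes $dw+\frac12r^2d\theta$. Draw the tangle $T$ of $B$ inside $\{r<1/2\}$, with its front between two lines $z=\pm h$, and let its four ends run out along $\{p=0,\ w=\pm h\}$. Let $\chi(r)$ increase from $0$ to $1$ on a short interval beginning at $r=1$.

For $\varphi\in[0,\pi]$, rotate $T$ by $\varphi$ about the $w$-axis. Continue its upper and lower ends by the legendrian arcs on which, respectively,
\[
\theta\equiv\varphi-\varphi\chi(r),\qquad \theta\equiv\varphi+(\pi-\varphi)\chi(r)\pmod\pi .
\]
Put $c=\frac12\int r^2d\chi$. Since $dw=-\frac12r^2d\theta$, the upper arcs rise monotonically by $c\varphi$ and the lower arcs fall monotonically by $c(\pi-\varphi)$. So the tangle stays embedded. After a vertical translation by $-c\varphi$, its ends do not depend on $\varphi$.

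Take $\chi$ convex where $\chi\le1/2$. At $\varphi=0$ the upper arcs are straight, while the lower arcs have one cusp each and cross beneath $T$. At $\varphi=\pi$ the front of $T$ is reflected, the lower arcs are straight, and the upper arcs have one cusp each and cross above it. After rescaling, this isotopy fits into the given front.
\end{proof}

This isotopy turns $T$ rigidly, so its ambient extension ends at the usual flype homeomorphism, up to isotopy of pairs.

\begin{lemma}\label{nested}
If a piece $P$ with a joint and a block $P'$ share an edge, then one contains the other.
\end{lemma}

\begin{proof}
A route through the common edge meets $P$ and $P'$ in overlapping intervals $[u,v]$ and $[u',v']$. Suppose $u'<u<v'<v$. Then $v'$ is interior to $P$, so every directed path from $s$ to $v'$ passes through $u$. This makes $u$ a joint of $P'$, which is impossible. The order $u<u'<v<v'$ is excluded in the same way, so the intervals are nested.

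If a pole of $P'$ lies strictly between $u$ and $v$, then every directed path from $u'$ to $v'$ contains an interior vertex of $P$, and so lies in $P$. Hence $P'\subset P$. Otherwise the joint of $P$ is interior to $P'$, and the same reasoning gives $P\subset P'$.
\end{proof}

A \emph{descent} is a vertical flype that moves an edge from the top of a block to its bottom. A bipolar front is \emph{settled} if it admits no descent.

\begin{proposition}\label{normal}
Each bipolar front is related by vertical flypes to exactly one settled front.
\end{proposition}

\begin{proof}
Cutting a piece at its joints gives blocks and single edges. Flyping an edge past a single edge changes nothing, so descents generate all vertical flypes.

Let $\nu(e)$ be the number of routes through $e$. It is unchanged by vertical flypes. In a descent, $\nu(e)>\nu(e')$ for every edge $e'$ of the block. So a descent lowers the number of pairs in which an edge precedes, on some route, an edge with larger $\nu$. Thus every sequence of descents terminates.

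Now let $P=B\cup e$ and $P'=B'\cup e'$ be the pieces of two different descents. We claim that
\begin{equation}\tag{$*$}\label{star}
P\text{ and }P'\text{ share no edge, or }P\subset B',\text{ or }P'\subset B.
\end{equation}
Suppose they share an edge. If $e=e'$, then $B$ and $B'$ also share an edge. So by symmetry we may assume that $B'$ shares an edge with $P$. By Lemma \ref{nested}, either $P\subset B'$ or $B'\subset P$. In the second case $B'\subset B$, because $e$ lies on no cycle in $P$. If $B$ and $B'$ had the same top pole, every path through $B$ would pass through $B'$. As $B$ has no joint, this would give $B'=B$ and $P'=P$. So the top pole of $B'$ is interior to $B$, and $e'\in B$. This proves \eqref{star}.

By \eqref{star}, either descent can still be performed after the other, and the two orders give the same result. Together with termination, this proves uniqueness by Newman's diamond lemma.
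\end{proof}

Let $F_N$, with graph $G_N$, be the preimage of $F$ under the $N$-fold covering $\J\to\J$.

\begin{lemma}\label{cover}
Let $F$ and $F'$ be bipolar, and let $N\ge2$. Then $F_N$ is bipolar, and $G_N$ is $2$-connected and has $N$ internally disjoint routes. If $F_N$ and $F'_N$ are related by vertical flypes, then so are $F$ and $F'$.
\end{lemma}

\begin{proof}
Bipolarity is clear, and the lifts of one route are internally disjoint. After a vertex is deleted, every other vertex is still joined to $s$ or $t$ by a directed path, by acyclicity. So $G_N$ is $2$-connected.

Vertical flypes lift, so assume $F$ and $F'$ are settled. Suppose $F_N$ admits a descent. The deck translates of its piece are distinct and of equal size, so by \eqref{star} they share no edges. The piece therefore projects injectively and gives a descent of $F$, a contradiction. So $F_N$ and $F'_N$ are settled, and $G_N\cong G'_N$ by Proposition \ref{normal}. The rotations of $G_N$ fixing $s$ and $t$ form a cyclic group, which has only one subgroup of order $N$. Hence the isomorphism descends to $G\cong G'$.
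\end{proof}

\section{Convex Surface Theory}

Giroux flexibility, legendrian realization, edge rounding and bypasses will be used as in \cite{Gi,H1}. The attaching arc of a bypass meets the dividing set at its midpoint $x_0$ and at its ends $x_\pm$, where $x_\pm$ is reached through the region of sign $\pm$. Dividing curves are oriented positively transverse to $\xi$. The following facts are from \cite{Co,H2}.

\begin{enumerate}
\item[(C1)] Cutting along, or regluing, a convex disc with a single dividing arc preserves tightness.

\item[(C2)] Suppose half of an attaching arc cuts off a half-disc along the dividing set, and the third point is not on that half-disc. Then the bypass is trivial or creates a contractible dividing curve. A trivial bypass exists in any collar, and attaching it does not change the contact manifold. On the boundary of a tight ball, an inward bypass is trivial for one cyclic order of $(x_-,x_0,x_+)$ and does not exist for the other.

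\item[(C3)] An isotopy, relative to a legendrian boundary, between two-sided convex surfaces can be deformed into a finite sequence of bypass attachments and isotopies through convex surfaces.
\end{enumerate}

A one-sided surface will be called convex if it has a transverse contact vector field defined up to sign. Giroux's convexity criterion and flexibility theorem hold with the same proofs, the data being chosen symmetrically on the orientation cover. Fact (C3) will be applied only to two-sided surfaces.

Let $F$ be a Mondrian front with link $L$, and put its segments at distinct heights. Prolong each segment by a left and a right \emph{ray} until these reach walls. This cuts the cylinder into \emph{rectangles}. The crossings and cusps cut $F$ into arcs. Call such an arc a \emph{floor} or a \emph{ceiling} according as the adjacent white region lies above or below it. Each rectangle has one floor and one ceiling.

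Let $S$ be the white checkerboard surface. It consists of the faces of $G$, joined along the \emph{crossing arcs} $a_e$. The side of a face toward increasing $p$ is its \emph{near} side, and the other is its \emph{far} side.

\begin{lemma}\label{model}
The surface $S$ can be chosen convex, with one dividing arc in each rectangle, running from floor to ceiling. On the near side, the left half of each rectangle is negative.
\end{lemma}

\begin{proof}
Collapse the walls to crossings and open the segments to eyes. The horizontal lines become a foliation of the white regions by graphs of functions of $q$. Let $S$ be the closure of the union of their $1$-jets. Near a crossing, take the graphs to form a pencil of lines, so that $S$ is $\{z=qp\}$. Near a left cusp use
\[
(q,p,z)=(\tau^2-r,\ \tfrac32\tau,\ \tau^3+r\tau),\qquad r\ge0,
\]
on which $dz-p\,dq=r\,d\tau+\frac52\tau\,dr$. Near a right cusp use the mirror image.

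The characteristic foliation is the given foliation. It is singular along each $a_e$. It also has a half-saddle at each cusp, joined by the ray to a crossing arc. In the two local models the near normals are $(p,q,-1)$ for $q>0$, and $(-\frac32\tau,5\tau^2+r,-\frac32)$. So, seen from the near side of a face, left walls and left cusps are negative. By symmetry, right walls and right cusps are positive. Each ray thus joins singularities of one sign, and the vertical midlines of the rectangles divide the foliation.
\end{proof}

Each component of the complement of the dividing set is a disc $R_e$. It consists of the half rectangles on both sides of one wall $e$, and it contains $a_e$.

For the rest of this section, $G$ is bipolar and $2$-connected.

\begin{definition}
A \emph{shuffle} $\rho$ assigns to each face a linear order of its vertices that extends the orders on its two sides. The arc system $\Gamma_\rho\subset S$ joins, in each face, the floor of each vertex to the ceiling of the next. The shuffle is \emph{level} if all its orders come from one choice of distinct heights.
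\end{definition}

The dividing sets of Lemma \ref{model} are the $\Gamma_\rho$ with $\rho$ level. For any shuffle, each component of $S\setminus\Gamma_\rho$ is a disc containing exactly one crossing arc.

Let $V$ be a large standard neighborhood of the zero section. Let $X$ be $V$ with a standard neighborhood $N(L)$ removed. By flexibility, assume that $S$ meets $\partial N(L)$ in ruling curves. Cut $X$ along $S$ and round the edges to obtain $H$. Signs on $\partial H$ refer to the normal pointing into $H$.

The dividing curves of $\partial N(L)$ are the near and far push-offs of $L$ in $\xi$, and the upper side of $\partial N(L)$ is positive. Along a ceiling $I$, the surface $S$ is attached to the lower side. It meets the far push-off at the left end of $I$ and the near push-off at the right end. Edge rounding merges regions of equal sign that meet along an edge.

So the dividing arc that reaches $I$ on the near side continues to the right end of $I$, and returns along the near push-off. It then joins the dividing arc starting on the floor that adjoins the left end of $I$ along $L$. If that end is a crossing, it stays on the near side. If that end is a cusp, it passes through the eye to the far side. The rule for the far side is the mirror image under $(q,p,z)\mapsto(-q,-p,z)$.

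These rules involve only a collar of $L$. They remain valid when the near and far sides carry different shuffles. In all cases the boundary of each eye meets the dividing set twice, at the cusps. Cutting $H$ along the eyes gives $W\cong T^2\times[0,1]$. One boundary torus is $\partial V$, and the other is the union of a near annulus and a far annulus.

Suppose the near shuffle is level. In the near annulus the dividing arcs then follow one another by this rule. From the top left corner of a rectangle, follow the wall or prolonged segment that ends there to its other end. That point is the bottom right corner of the next rectangle. (This ordering of rectangles is familiar in the theory of floorplans \cite{ABP}.)

Up to isotopy, the near annulus can therefore be drawn as follows. Thicken each wall and each prolonged segment to a thin rectangle. Draw the northwest--southeast diagonal in each original rectangle, and the other diagonal in each thin one. These diagonals form the dividing set. The negative triangles are the southwest half of a rectangle, the southeast half of a wall, and the northwest half of a segment.

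The \emph{staircase} through a segment or a wall is the following arc. From its left or lower end, go alternately down walls and left along prolonged segments, always to the end, until $s$ is reached. From its other end, go up and right in the same way until $t$ is reached. The lower part is negative and the upper part is positive, so the staircase crosses the dividing set once.

\begin{lemma}\label{order}
For a level shuffle, the dividing set of the near annulus is one essential circle. Its lift to the universal cover orders the lifted rectangles and segments linearly. If the bottom and top of a rectangle $Q$ lie on $a$ and $b$, then
\[
a\prec Q\prec b,
\]
with the conventions $s=-\infty$ and $t=+\infty$.
\end{lemma}

\begin{proof}
Every negative triangle is joined to $s$ within the negative region, by going left and down. Likewise every positive triangle is joined to $t$. So both regions are connected, and the dividing set is one essential circle. Its lift crosses the lifted staircase through a segment $u$ exactly once, at $u$, from the lower right side to the upper left side. The rectangles directly below $u$ lie on the first side, and those directly above lie on the second.
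\end{proof}

\section{Bypass Calculations}

Let $G$ be bipolar and $2$-connected, and let $S$ have the level shuffle $\rho_0$. Take two copies of $X$ cut along $S$, and glue the near sides of each to the far sides of the other. The result is a double cover $\widetilde X\to X$. The preimage $\widetilde S$ of $S$ is two-sided and contains two copies of each face.

Suppose some faces have been declared \emph{frozen}, in such a way that
\begin{equation}\tag{$**$}\label{frozen}
\text{every shuffle that agrees with $\rho_0$ on the frozen faces is level.}
\end{equation}
Consider convex surfaces $\Sigma$ obtained from $\widetilde S$ by an isotopy fixing the boundary and the frozen faces. The isotopy identifies $\Sigma$ with $\widetilde S$, and identifies each side of $\Sigma$ smoothly with $H$.

\begin{definition}
The surface $\Sigma$ is \emph{regular} if:
\begin{enumerate}
\item[(a)] on each of the two sets of faces, its dividing set is given up to isotopy by a shuffle that agrees with $\rho_0$ on the frozen faces;
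\item[(b)] each side is tight after a standard solid torus is glued to $\partial V$, for every choice of meridian meeting each dividing curve of $\partial V$ once.
\end{enumerate}
\end{definition}

\begin{proposition}\label{bypass}
The surface $\widetilde S$ is regular. A bypass attached to a regular surface outside the frozen faces yields a regular surface.
\end{proposition}

\begin{proof}
For $\widetilde S$, the layer $W$ lies in the tight solid torus $V$. By Lemma \ref{order}, both its boundary tori have two dividing curves parallel to the zero section. If $W$ were rotative, it would contain a torus of meridional slope. So it is an invariant layer \cite{H1}. Filling it gives a standard solid torus, and (b) follows from (C1).

Now let a bypass lie in a side $H$ of a regular surface, with attaching arc $\delta$. By symmetry, assume that $x_0$ lies on the near side of a rectangle $Q$, with left wall $e$ and right wall $e'$. The negative half of $\delta$ lies in a copy of $R_e$, and the positive half in a copy of $R_{e'}$.

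These regions are discs. So if a half of $\delta$ returns to the dividing arc containing $x_0$, then (C2) applies to that half or to the other one. By tightness the bypass is trivial. Assume from now on that neither half returns.

Then $x_-$ lies in another rectangle on the right of $e$, or the negative half crosses $a_e$. In the second case it runs on the underside of the band at $e$. It therefore crosses the boundary of the black region at the lower end of $e$, exactly once. Define the \emph{position} $\bar x_-$ to be that rectangle or that vertex, respectively. Similarly, $\bar x_+$ is another rectangle on the left of $e'$, or the vertex at the upper end of $e'$.

\smallskip
\emph{Step 1: the case $\bar x_-=s$, $\bar x_+=t$ is impossible.} Here $\delta$ misses the boundaries of the eyes. On the inner torus of $W$, both its halves run from the near dividing curve to the far one. Remove the bypass from $H$ and cut what remains along the eyes. The inner torus now has two dividing curves whose slope has intersection number one with the old slope \cite{H1}. Filling $\partial V$ with that slope as meridian gives an overtwisted solid torus, contrary to (b).

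\smallskip
\emph{Step 2: the cyclic order of $(\bar x_-,Q,\bar x_+)$ is not increasing.} Fill $\partial V$ with a solid torus having the same meridian as $V$. Then $W$ becomes a standard solid torus, and $H$ becomes a handlebody. The eyes and one meridian disc, each with a single dividing arc, cut this handlebody into a tight ball. A lift of the bypass to the universal cover lies in a finite connected union of copies of that ball. By (C1), this union is a tight ball.

On its dividing circle, the lifted near curve through $x_0$ appears in the order $\prec$. Everything reached through an eye $u$ is inserted in place of the arc of $u$. The far curve lies outside this stretch, at $\pm\infty$. By Step 1 at most one position is infinite. So the cyclic order of $(x_-,x_0,x_+)$ is that of $(\bar x_-,Q,\bar x_+)$.

By (C2), exactly one cyclic order permits a bypass. It is the same for all tight balls, so it can be found from one example. In the minimal link $(2,1,2)$, the face to the left of the eye has two rectangles. Take an arc that starts in the lower one, passes round the cusp into the upper one, and leaves through the crossing on its right. Its positions satisfy $\bar x_-\prec Q\prec\bar x_+=t$.

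Suppose this were the permitted order. The negative half cuts off a half-disc on $\partial W$, and $x_+$ lies on the other dividing curve. So (C2) would provide a bypass inside $W\subset\J$. The arc is parallel to $L$, so attaching the bypass to $S$ would produce a boundary-parallel dividing arc. A component of $L$ would then destabilize. This is impossible, since the zero section has maximal Thurston--Bennequin invariant. So the increasing order is the forbidden one.

\smallskip
\emph{Step 3: the remaining arcs.} Call a position \emph{low} or \emph{high} according as it lies below or above $Q$ along its wall. Lemma \ref{order} gives the following.
\begin{itemize}
\item If $\bar x_-$ is low and $\bar x_+$ is high, then $\bar x_-\prec Q\prec\bar x_+$.
\item If both are low, the prolonged segment $a$ at the bottom of $Q$ ends on $e'$. Since $a$ has a wall above it, $e$ stands on $a$. Hence $\bar x_-=a$, and $\bar x_+\prec\bar x_-\prec Q$.
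\item If both are high, the segment at the top of $Q$ has a wall below it, and in the same way $Q\prec\bar x_+\prec\bar x_-$.
\end{itemize}
All three cyclic orders are increasing. Therefore $\bar x_-$ is high and $\bar x_+$ is low. In particular, $\delta$ stays in one face. The order of that face contains a string
\[
u_1<\dots<u_b<v_1<\dots<v_a,
\]
with the $u_i$ on the left side, the $v_i$ on the right side, and $Q$ between $u_b$ and $v_1$. The arc $\delta$ runs beside $e'$ across the right rays of the $u_i$, and beside $e$ across the left rays of the $v_i$.

\smallskip
\emph{Step 4: the effect of the bypass.} Consider the staircase through $e$. Its lower part uses only left rays, at heights at most that of $u_b$. Its upper part uses only right rays, at heights above $v_a$. So it misses $\delta$. Cutting the near annulus along it gives a disc that contains $\delta$ and a single dividing arc.

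A bypass rotates the three dividing arcs along $\delta$ in one of two directions. In this disc, one rotation leaves a single arc and the other creates contractible curves. Only the first can occur, since the remainder of $H$ is tight. On the other hand, one of the two rotations replaces the string above by
\[
v_1<\dots<v_a<u_1<\dots<u_b .
\]
This is again a shuffle. It is level by \eqref{frozen}, so by Lemma \ref{order} it has no contractible curves. It is therefore the result of the bypass, which proves (a).

Condition (b) is inherited by the side that loses the bypass. For the other side, this face is a far side. After reflecting left and right, the inverse move has exactly the form found in Step 3. By the staircase argument, the move is supported in a disc of the far annulus that has a single dividing arc both before and after. By (C2), it attaches a trivial bypass to $W$ away from the eyes. So (b) follows from (C1).
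\end{proof}

\begin{proposition}\label{rigid}
Let $F$ be a bipolar front with $2$-connected graph, and let $F'$ be a Mondrian front. Suppose a contact isotopy carries $L$ to $L'$, and carries $S$ to a surface smoothly isotopic to $S'$ among spanning surfaces of $L'$. Then $F'$ is bipolar and $G\cong G'$, by an isomorphism respecting labels and orientations.
\end{proposition}

\begin{proof}
Use the contact isotopy to identify the two links and their standard neighborhoods. The surfaces meet $\partial N(L)$ in ruling curves of the same slopes. Sliding $N(L)$ along $L$ is a contact isotopy that moves these curves around the tori by any desired amount. So we may assume that $S$ and $S'$ are isotopic in $X$ relative to their boundary. Floors then correspond to floors, since they are the places where an oriented dividing arc enters the surface.

\smallskip
\emph{The dividing set $\Gamma'$ of $S'$ is a shuffle of $G$.} Pass to the $M$-fold cyclic cover of $\J$, with $M$ large. Let $\rho_0$ be the lifted shuffle of $S$, and freeze the faces meeting one half of the cylinder.

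To check \eqref{frozen}, take a shuffle that agrees with $\rho_0$ there. Add to $G_M$ a directed chord between each two vertices that are consecutive in the order of a face. The shuffle is level if this graph is acyclic. A directed cycle cannot bound a disc in the cylinder. Indeed, the disc contains no source or sink, so an innermost such cycle would bound a single region, and all its edges would increase the order of one face. Nor can a directed cycle go round the cylinder. In the frozen half it strictly increases the lifted heights, and both the number of these heights and the length of a step are bounded independently of $M$.

Lift the isotopy from $S$ to $S'$ to the double cover $\widetilde X$ of this cyclic cover. Cut off its generating vector field so that it vanishes near the frozen faces. Points move a distance bounded independently of $M$. So the resulting surface $\Sigma$ agrees with the lift of $S'$ over as many periods as we like. Keep the frozen faces and a long run of faces of $S'$ fixed, with their crossing arcs legendrian, and perturb the rest of $\Sigma$ to be convex. This is possible because the twisting is zero along the crossing arcs and negative along the ruling curves.

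By (C3) and Proposition \ref{bypass}, $\Sigma$ is regular. For each face of $G$, choose a lift in the middle of the run. The dividing arcs of $\Sigma$ that end on it are lifts of arcs of $\Gamma'$, and they form a shuffle of that face. Hence, when $S'$ is identified with $S$ by the isotopy, we may take $\Gamma'=\Gamma_\rho$ for some shuffle $\rho$.

\smallskip
\emph{The crossing arcs agree.} Each component of $S\setminus\Gamma'$ contains one crossing arc $a_e$ of $F$ and one crossing arc $a'_e$ of $F'$. Cross each rectangle of $F'$ from left to right, with weight equal to its height. At each wall, the incoming and outgoing weights both add up to its length $m_e$. This defines a class $x\in H_1(S;\R)$ with
\[
|a'_e\cdot x|=m_e,\qquad |a_e\cdot x|\le m_e .
\]
Equality holds on the right only if $a_e$ separates the incoming arcs from the outgoing ones, that is, only if $a_e$ is parallel to $a'_e$.

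Embed $V$ in $S^3$ in the standard way. The Gordon--Litherland form \cite{GL} is an isotopy invariant of the surface. For a checkerboard surface of an alternating diagram, its value on $x$ is $\pm\sum_e(a_e\cdot x)^2$. Therefore
\[
\sum_e(a_e\cdot x)^2=\sum_e(a'_e\cdot x)^2=\sum_e m_e^2,
\]
and we may take $a_e=a'_e$ for all $e$.

\smallskip
\emph{The graphs agree.} The faces of $F$ and $F'$ now correspond, together with their floors and ceilings. In $F$, at most two dividing arcs end between consecutive crossings. A segment of $F'$ with no wall above it, or none below it, would give three. So $F'$ is bipolar.

Each front coorients $\Gamma'$ from left to right. The two coorientations agree on all the arcs around a region or on none. Since $S$ is connected, they agree everywhere or nowhere. The class $x$ winds positively around $S^1$. If the coorientations were opposite, drawing $F$ in separated position would show that it winds negatively. So they agree.

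Corresponding faces thus have the same left and right sides, in the same order, and $G\cong G'$. The isomorphism matches floors and ceilings as the contact isotopy does, so it respects labels and orientations.
\end{proof}

\section{The Flyping Theorem}

Two topological results are needed. A homeomorphism between links given by diagrams is \emph{flat} if it preserves the projection sphere, possibly exchanging its sides, and carries one diagram to the other.

\begin{enumerate}
\item[(T1)] An orientation preserving homeomorphism $(S^3,K)\to(S^3,K')$ between links with reduced prime alternating diagrams is isotopic, through homeomorphisms of pairs, to a composite of flypes and flat homeomorphisms \cite{MT}.

\item[(T2)] If such a diagram is not the standard diagram of a $(2,m)$ torus link, then $K$ is hyperbolic \cite{Me}. So is $K\cup C$, where $C$ is a trivial circle perpendicular to the projection sphere that meets it in two regions with no common edge \cite[Theorem 2.1]{Ad}.
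\end{enumerate}

\begin{theorem}\label{main}
Let $F$ be a bipolar front. Let $F'$ be a Mondrian front whose underlying graph admits some bipolar orientation from $s$ to $t$. Then $F$ and $F'$ are equivalent if and only if $F'$ is bipolar and is obtained from $F$ by vertical flypes and legendrian planar isotopy.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{vertical}. Suppose the fronts are equivalent. If neither has an eye, they are closed $2$-braids with the same number of crossings. When there are two components a rotation exchanges them, so the claim is clear. Assume that there is an eye.

Let $F'$ have $n'$ crossings, and choose $N>2n'$. Lift the equivalence to a compactly supported contact isotopy of the $N$-fold cover, ending at $\phi$. Regard this cover as $S^3\setminus C$, where $C$ meets the projection sphere in the regions $s$ and $t$. By Lemma \ref{cover}, the diagrams $F_N$ and $F'_N$ are reduced and prime. By (T2), $L_N$ and $L_N\cup C$ are hyperbolic.

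By (T1), $\phi$ is isotopic in $S^3$ to a map $\psi$ consisting of a sequence of flypes followed by one flat homeomorphism $g$.

\smallskip
\emph{The flypes can be made to miss $C$.} A flype presents the diagram as a ring made of a crossing $e$ and two tangles $B_1,B_2$. Turning $B_2$ instead of $B_1$ changes it only by a flat homeomorphism. Suppose inductively that the current diagram is a bipolar front with $N$ internally disjoint routes.

If one of the regions $s,t$ lay wholly inside the disc around $e\cup B_1$, and the other inside the disc around $e\cup B_2$, there would be at most two such routes. No region lies wholly inside both discs. So one of the discs can be chosen to miss $C$. It defines a piece, and the flype is a vertical or horizontal flype in the sense of Section 2. The result is again bipolar, with $N$ internally disjoint routes.

In the last diagram, $s$ and $t$ each have at least $N$ corners. In $F'_N$, every region other than $s$ and $t$ has at most $2n'$ corners. So $g$ preserves $\{s,t\}$ and the coloring, and it can be taken to preserve $C$.

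\smallskip
\emph{The maps $\phi$ and $\psi$ are isotopic in the complement of $C$.} By the theorems of Mostow and Waldhausen, $\phi^{-1}\psi$ is isotopic on the exterior of $L_N\cup C$ to a periodic diffeomorphism. This preserves the meridian of $C$ up to sign. So it extends to a periodic diffeomorphism of $S^3\setminus L_N$ that is homotopic to the identity.

Such a map is the identity. Otherwise some power has prime order, and has a lift to the universal cover that commutes with the deck group. The deck group has trivial center, so the lift has the same order. By Smith theory its fixed set is a line. The deck group acts freely and properly on this line and so is cyclic, a contradiction.

\smallskip
\emph{The vertical flypes can be done first.} Suppose a horizontal flype is followed by a vertical one. In the intermediate front, the piece of the first is a block, and the piece of the second has a joint. By Lemma \ref{nested}, the pieces share no edge or are nested. If they are nested, the smaller does not contain the moving edge of the larger: the moving edge of the vertical piece lies on no cycle in it, and that of the horizontal piece joins its poles directly.

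So the flypes have disjoint supports, or one is supported in the tangle that the other turns rigidly. In either case their order can be exchanged, and each keeps its type.

\smallskip
Let $F''$ be obtained from $F_N$ by the vertical flypes, and realize them by Proposition \ref{vertical}. This gives an equivalence from $F''$ to $F'_N$ that is smoothly isotopic to horizontal flypes followed by $g$. A horizontal flype only moves a half twist from one band of the white surface to another. So it carries the white surface to the new white surface, up to isotopy, and so does $g$.

Proposition \ref{rigid} now shows that $F'_N$ is bipolar and has the same graph as $F''$. Hence $F'$ is bipolar, and Lemmas \ref{cover} and \ref{draw} complete the proof.
\end{proof}

\section{Applications}

Theorem \ref{main} and Proposition \ref{normal}, applied to labelled fronts, give the following criterion.

\begin{corollary}\label{ordered}
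A two-component link with a bipolar front is ordered unless its settled graph has a rotation that fixes $s$ and $t$ and exchanges the components. In that case it is equivalent to its swap.
\end{corollary}

The graph of the tangle $(2h_n)$ consists of $2h_n$ parallel edges. The graph of $(2h_n,\dots,v_i,2h_i)$ is obtained from that of $(2h_n,\dots,2h_{i+1})$ by adding $v_i$ edges in series below it, and then $2h_i$ edges in parallel beside the result. A connect sum places such graphs side by side around the cylinder. Keep the notation of Theorem \ref{B}.

\begin{theorem}\label{sums}
Each $T_j$ has exactly $\pi_j$ settled forms obtainable by flypes. The settled fronts obtainable by flypes from $L_1\#\cdots\#L_k$ are the cyclic words
\[
T'_1e^{m_1}\cdots T'_ke^{m_k},\qquad m_j\ge0,\quad m_1+\dots+m_k=m,
\]
where $e$ is an edge from $s$ to $t$ and $T'_j$ is one of these forms. Two of them are equivalent as unlabelled links exactly when the cyclic words coincide. If the $T_j$ are pairwise different, all these links are ordered, and with their swaps they give exactly $2\binom{m+k-1}{k-1}\pi_1\cdots\pi_k$ classes.
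\end{theorem}

\begin{proof}
Flypes preserve the nested series and parallel structure, and the cyclic order of the $T_j$. They only redistribute the single edges at each level. Every distribution can be reached by working from the outermost level inward.

The front is settled exactly when all the series edges lie at the bottom of their levels. What remains in $T_j$ is, for $2\le i\le n-1$, the number of the $2h_i$ parallel edges that lie on the left. This gives $\pi_j$ forms, and Theorem \ref{A} gives the classification.

If the $T_j$ are pairwise different, the cyclic words are distinct and have no nontrivial rotations. Corollary \ref{ordered} then gives the count.
\end{proof}

For example, $(2,1,2,1,0)$ and $(2,1,2^2,1,0)$ are not equivalent, and every flype of a rational link with $n\ge2$ is ordered. These are Questions 1.16 and 1.18 of \cite{Tr}. The classification by cyclic words does not use the parity of the last entries. So the knot or link $(2,1,j)\#(2,1,k)$ always determines the unordered pair $\{j,k\}$. The cases $\{2,2\}$ and $\{0,4\}$ were among those separated in \cite{NT}.

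Call a graph \emph{clasped} if it consists of two disjoint trees, containing $s$ and $t$ respectively, together with edges between the trees that come in pairs bounding bigons.

\begin{lemma}\label{clasped}
A Mondrian front with a clasped graph is a minimal link.
\end{lemma}

\begin{proof}
Deleting the paired walls changes each component, taken alone, by a planar isotopy. It leaves the fronts of the two trees. An eye at a leaf is removed by a legendrian Reidemeister move of type 1. So each tree reduces to a horizontal circle.
\end{proof}

\begin{theorem}\label{beta}
Let $G$ be a loopless plane graph with at least four vertices, such that $G+st$ is $3$-connected. Its $\beta(G+st)$ bipolar orientations give fronts with the same underlying diagram. Two of these are equivalent only if a rotation of $G$ fixing $s$ and $t$ carries one orientation to the other. If $G$ is clasped, all of them are minimal links.
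\end{theorem}

\begin{proof}
The count of orientations is due to Greene and Zaslavsky \cite{GZ}. A piece with an interior vertex contains all the vertices, since otherwise its poles would disconnect $G+st$. Its poles are therefore $s$ and $t$. If it were the piece of a vertical flype, then $s$ or $t$ would have at most two neighbors in $G+st$. So there are no vertical flypes. Now apply Theorem \ref{main} and Lemma \ref{clasped}.
\end{proof}

Let $f_1=f_2=1$, $f_3=2,\dots$ be the Fibonacci numbers.

\begin{corollary}\label{fib}
For each $m\ge2$ there is an alternating diagram with $6m-4$ crossings, unchanged by any flype, that is carried by at least $f_{2m-1}$ minimal links that are nonequivalent even without labels.
\end{corollary}

\begin{proof}
Take vertices $s=y_1,y_2,\dots,y_{2m}=t$. Join $y_i$ to $y_{i+2}$ by one edge, and to $y_{i+1}$ by two edges bounding a bigon, so as to form a strip of triangles. The odd vertices and the even vertices span two paths, so $G$ is clasped. The graph $G+st$ is $3$-connected, and the only flypes exchange two parallel edges. No nontrivial rotation preserves the three edges at $s$.

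Direct every edge toward the larger index. Then reverse the pairs $y_iy_{i+1}$ for $i$ in any subset of $\{2,\dots,2m-2\}$ with no two consecutive elements. Each of these $f_{2m-1}$ orientations is bipolar, and Theorem \ref{beta} applies.
\end{proof}

The last application uses a zigzag in a twist region, as in the legendrian twist knots of \cite{ENV}.

\begin{corollary}\label{other}
If some $v_i\ge3$, then the topological link $(2h_n,v_{n-1},\dots,v_1,2h_1)$ has a minimal version that is not equivalent to any bipolar front. In particular, this version is not obtained from the standard front by swaps and flypes.
\end{corollary}

\begin{proof}
Start with the standard diagram in which $v_i$ is replaced by $v_i-2$, and choose one of those $v_i-2$ walls. Replace it by a narrow zigzag of three walls, going up, down and up, joined by two new short segments. The underlying plane graph is that of the standard front of the given link. It is clasped, so the new front is minimal. One new segment has no wall above it, so the front is not bipolar. By Theorem \ref{main}, it is not equivalent to a bipolar front.
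\end{proof}

\end{document}
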